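\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TT}{TT}

\begin{document}

\title{Separating absorption from scattering in the diffusive regime of radiative transfer}
\author{Claude}
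\date{Autonomous unpublished manuscript}

\begin{abstract}
In the diffusion limit, stationary boundary data cannot separate absorption from scattering. For every positive Knudsen number $K_n$, however, the albedo operator of the radiative transfer equation determines both. We study the accuracy of the data at which the separation sets in. First, we show that the gauge invariance of the diffusion model persists to all orders in $K_n$: a fixed change of the scattering coefficient can be compensated by the absorption, with bounds on all derivatives, so that the angularly resolved albedo operator changes by $O(K_n^\infty)$. Second, we show that a generic smooth medium is recovered from angularly averaged data with error $\exp(-K_n^{-\kappa})$, for any $\kappa>0$, up to an error which is a power of $K_n$. The first result follows from a corrugation argument. The second rests on a conformal invariant of the mean free path, which appears at order $K_n^2$.
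\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the simultaneous recovery of the two optical coefficients in the stationary radiative transfer equation
\begin{equation}\label{eq:rte}
\begin{split}
v\cdot\nabla u+\Big(\eps\sigma_a(x)+\frac1\eps\sigma_s(x)\Big)u&=\frac1\eps\sigma_s(x)\av u\quad\text{in }D\times\Omega,\\
u&=G\quad\text{on }\Gamma_-.
\end{split}
\end{equation}
Here $\eps=K_n\in(0,1]$ is the Knudsen number and $D\subset\R^d$, $d\ge3$, is a smooth, bounded, convex domain with outer normal $n_x$. We write $\Omega=S^{d-1}$, $\av\cdot$ for the average over $\Omega$, and $\Gamma_\pm=\{(x,v)\in\partial D\times\Omega:\pm v\cdot n_x>0\}$. A \emph{medium} is a pair $\sigma=(\sigma_s,\sigma_a)$ of smooth functions on $\R^d$, with $\sigma_s>0$ and $\sigma_a\ge0$, which equals $(1,0)$ outside a compact subset of $D$. We set $\ell=1/\sigma_s$.

We use two measurement operators, both depending on $\eps$. The \emph{albedo operator} is $\cA_\sigma G=u|_{\Gamma_+}$. The \emph{angularly averaged albedo operator} acts on isotropic data $G=f(x)$ by
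\[
\Lambda_\sigma f=\eps^{-1}\av{(v\cdot n_x)u}|_{\partial D}.
\]

As $\eps\to0$, equation \eqref{eq:rte} turns into $-\frac1d\Div(\ell\nabla\rho)+\sigma_a\rho=0$. The boundary data of this equation depend on $\sigma$ only through the potential
\begin{equation}\label{eq:V}
V_\sigma=\frac{\Delta\sqrt\ell}{\sqrt\ell}+\frac{d\,\sigma_a}{\ell}.
\end{equation}
This is the non-uniqueness of Arridge and Lionheart \cite{AL98}. For $\eps>0$, in contrast, $\cA_\sigma$ determines both coefficients \cite{CS99}, but the stability estimates of \cite{LLU19} carry a factor $e^{C/\eps}$. The transition in this problem is therefore more drastic than the one for absorption alone \cite{ZZ19,DFRV26}, since a whole function is lost in the limit. We ask at which noise level this happens.

\subsection{Main results}

Our first result shows that no polynomial accuracy suffices, even with full angular resolution.

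\begin{thm}\label{thm:inst}
Let $\sigma_1,\sigma_2$ be media with $V_{\sigma_1}=V_{\sigma_2}$. Let $O\Subset D$ be an open set containing $\supp(\sigma_1-\sigma_2)$, and assume that $\sigma_{a,2}>0$ on $\overline O$. Then there are media $\sigma^\eps=(\sigma_{s,2},\sigma_a^\eps)$, with $\sigma_a^\eps=\sigma_{a,2}$ outside $O$ and $\sigma_a^\eps\to\sigma_{a,2}$ in $C^\infty$ as $\eps\to0$, such that
\[
\|\cA_{\sigma_1}-\cA_{\sigma^\eps}\|_{L^2(\Gamma_-)\to L^2(\Gamma_+)}\le C_p\,\eps^p\qquad\text{for every }p>0.
\]
\end{thm}

If $\sigma_{a,1}>0$ on $\overline O$, every $C^2$-small perturbation of $\sigma_{s,1}$ in $C_c^\infty(O)$ is allowed: one defines $\sigma_{a,2}$ by \eqref{eq:V}. The hidden perturbation is fixed, and it does not become small or oscillatory as $\eps\to0$.

Our second result shows that any stretched exponential accuracy suffices, even without angular resolution. Given a medium $\sigma^*$, a compact set $K\subset D$, $\gamma\in\mathbb N$ and $M>0$, let
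\[
\cS=\{\sigma\text{ medium}:\ \sigma=\sigma^*\text{ outside }K,\ \sigma_s\ge1/M,\ \|\sigma\|_{C^\gamma}\le M\}.
\]

\begin{thm}\label{thm:stab}
There are $\gamma_0=\gamma_0(d)$ and, for each compact $K\subset D$, a $C^\infty$-open and dense set $\mathcal G$ of scattering coefficients with the following property. Let $\sigma_s^*\in\mathcal G$, $0<\kappa\le\frac14$, $\gamma\ge\gamma_0+8d/\kappa$, $M>0$ and $s\ge\frac12$. Then there are $b,C,\eps_0>0$ such that, for $\eps\le\eps_0$ and all $\sigma\in\cS$, the bound
\begin{equation}\label{eq:noise}
\|\Lambda_\sigma-\Lambda_{\sigma^*}\|_{H^s(\partial D)\to H^{-s}(\partial D)}\le\exp(-\eps^{-\kappa})
\end{equation}
implies
\[
\|\sigma_s-\sigma_s^*\|_{L^\infty}+\|\sigma_a-\sigma_a^*\|_{L^\infty}\le C\eps^b .
\]
\end{thm}

Only $\sigma_s^*$ has to be generic. There is no smallness assumption, and the competitor $\sigma\in\cS$ is arbitrary. Together with \eqref{eq:LA} below, the two theorems locate the transition.

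\begin{cor}
In the setting of Theorem~\ref{thm:stab}, assume that $\sigma_a^*>0$ at an interior point of $K$, that $\|\sigma^*\|_{C^\gamma}<M$ and that $\min\sigma_s^*>1/M$. Let
\[
\omega_\eps(\delta)=\sup\{\|\sigma-\sigma^*\|_{L^\infty}:\ \sigma\in\cS,\ \|\Lambda_\sigma-\Lambda_{\sigma^*}\|_{H^s\to H^{-s}}\le\delta\}.
\]
Then
\[
\liminf_{\eps\to0}\omega_\eps(\eps^p)>0\ \text{ for every }p,\qquad \omega_\eps\big(\exp(-\eps^{-\kappa})\big)\le C\eps^b .
\]
The same holds with $\cA$ in place of $\Lambda$.
\end{cor}

The set $\mathcal G$ excludes coefficients which are constant or radial on an open set meeting $K$. For a generic inhomogeneity which fills $K$ and lies in a constant background, we obtain recovery up to one reflection (Proposition~\ref{prop:refl}). We do not determine the threshold between $\eps^\infty$ and $\exp(-\eps^{-\kappa})$. We also do not prove that $\Lambda$ is injective for fixed $\eps$.

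\subsection{Outline of the proof}

In the interior, $\av u$ solves an effective equation $L\rho=0$ with $L=L^0+\eps^2L'+\dots$, where $L^0$ is the diffusion operator. On solutions, the fourth order operator $L'$ acts like an anisotropic perturbation of the diffusion coefficient by a multiple of $\nabla\ell\otimes\nabla\ell$. Multiples of the identity and symmetrized gradients are gauge directions. What remains is the following invariant.

For $\xi\ne0$ and a symmetric matrix $g$, let $\TT_\xi g$ be the trace free part of the restriction of $g$ to $\xi^\perp$, extended by zero. The Fourier multiplier $|\xi|^4\TT_\xi$ is a homogeneous differential operator $\cB$ of order four on symmetric tensor fields. It annihilates the gauge directions. We put
\[
\cB_\ell:=\cB[\nabla\ell\otimes\nabla\ell].
\]

\begin{thm}\label{thm:inv}
Let $J\ge4$. If $\gamma_0$ is large in terms of $d$ and $J$, then for every medium $\sigma^*$, generic or not, and for $\kappa,\gamma,M,s$ as in Theorem~\ref{thm:stab}, there are $b,C,\eps_0>0$ such that \eqref{eq:noise} implies
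\[
\|V_\sigma-V_{\sigma^*}\|_{L^\infty}\le C\eps,\qquad\|\cB_\ell-\cB_{\ell^*}\|_{C^{J-4}}\le C\eps^b\qquad(\sigma\in\cS,\ \eps\le\eps_0).
\]
\end{thm}

We prove this with complex geometrical optics (CGO) solutions of \eqref{eq:rte} of frequency $\eps^{-\kappa/2}$. They grow exponentially, so they must be generated from isotropic boundary data with exponential accuracy. An exact construction of the boundary layer achieves this (Proposition~\ref{prop:iso}). Theorem~\ref{thm:stab} then follows because $\cB_\ell$ determines a generic $\ell$.

Since $\cB_\ell$ enters the data at order $\eps^2$, one might expect the transition to occur at noise level $\eps^2$. Theorem~\ref{thm:inst} shows that it does not. Small oscillations in $\sigma_a$ are almost invisible at first order, but their quadratic effect is a differential operator. We show that finitely many plane waves with suitable amplitudes reproduce all kinetic corrections up to any given order.

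\subsection{Comparison with the literature}

For fixed $\eps$, uniqueness and stability from $\cA_\sigma$ are classical \cite{CS99,BJ08,B09}. Lai, Li and Uhlmann \cite{LLU19} followed the dependence of these estimates on $\eps$. Their bounds use the ballistic part of $\cA_\sigma$ and become informative for noise of size $e^{-C/\eps}$. For generic media, Theorem~\ref{thm:stab} replaces this by $\exp(-\eps^{-\kappa})$, and $\cA$ by $\Lambda$. Earlier reconstruction results for $\Lambda$ concern small scattering \cite{BLM08}; see also the discussion in \cite{ZZ19}.

Instability in the diffusive regime was studied, for one coefficient at a time, by Chen, Li and Wang \cite{CLW18} and by Zhao and Zhong \cite{ZZ19}. Our starting point is the work of Dematt\`e, Felisi, R\"uland and Vel\'azquez \cite{DFRV26}, who treat general geometries with the entropy methods of \cite{KRS21}. There $\sigma_s$ is known and constant, and the lower bounds for the modulus of continuity tend to zero with the noise. In the diffusion model, the two coefficients can be separated under piecewise analyticity assumptions \cite{H09}.

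Several of our tools have older sources. Higher order diffusion approximations, and their relation to systems of screened Poisson equations, are familiar from simplified $P_N$ theory \cite{LMM96}. Marino and Spagnolo \cite{MS69} showed that oscillating isotropic media approximate anisotropic ones. The corrugations are in the spirit of Nash \cite{N54}, and absorbing errors into the amplitudes at a fixed frequency resembles K\"all\'en's scheme \cite{K78}. CGO solutions are due to Sylvester and Uhlmann \cite{SU87}. The question whether $\cB_\ell$ determines $\ell$ is a small slope version of the conformal rigidity problem for hypersurfaces \cite{C17,DJV20}.

\subsection{Outline of the article}

Sec.~\ref{sec:prel} collects basic estimates, and Sec.~\ref{sec:diff} contains the diffusion approximation. We prove Theorem~\ref{thm:inst} in Sec.~\ref{sec:inst}, and Theorems~\ref{thm:inv} and~\ref{thm:stab} in Sec.~\ref{sec:stab}.

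\section{Preliminaries}\label{sec:prel}

\subsection{Notation and function spaces}

We write $\|\cdot\|$ for $L^2$ norms. The sets $\Gamma_\pm$ carry the measure $|v\cdot n_x|\,dx\,dv$, with $dv$ normalized. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\eps$ or on the solutions considered. Let $\Pi u=\av u$, $Q=I-\Pi$ and
\[
T=T_\sigma=\eps^{-1}v\cdot\nabla+\eps^{-2}\sigma_sQ+\sigma_a ,
\]
so that \eqref{eq:rte} reads $Tu=0$. We use the bilinear pairing $(u,w)=\int\av{u(x,v)w(x,-v)}\,dx$. The operators $\Pi$, $v\cdot\nabla$ and $T$ are formally symmetric for it. The trace free part of a matrix $H$ is $H^\circ$.

\subsection{Radiative transfer and the albedo operator}

\begin{lem}\label{lem:wp}
For $F\in L^2(D\times\Omega)$ and $G\in L^2(\Gamma_-)$, the problem $Tu=F$, $u|_{\Gamma_-}=G$ has a unique solution with $u,v\cdot\nabla u\in L^2$, and
\[
\|u\|+\|u\|_{L^2(\Gamma_+)}\lesssim\|F\|+\eps^{-1/2}\|G\|.
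\]
The constant depends only on $D$, $\min\sigma_s$ and $\|\sigma\|_{L^\infty}$. Moreover, $\|\cA_\sigma\|\le1$.
\end{lem}

\begin{proof}
For existence, uniqueness and traces see \cite[Ch.~XXI]{DL93}. Multiplying by $u$ gives
\[
\tfrac1{2\eps}\big(\|u\|^2_{L^2(\Gamma_+)}-\|G\|^2\big)+\eps^{-2}\|\sqrt{\sigma_s}Qu\|^2+\|\sqrt{\sigma_a}u\|^2\le\|F\|\|u\|.
\]
Integration along rays and the equation give
\[
\|u\|\lesssim\|v\cdot\nabla u\|+\|G\|\lesssim\eps\|F\|+\eps^{-1}\|Qu\|+\eps\|\sqrt{\sigma_a}u\|+\|G\|.
\]
The claims follow from these two bounds.
\end{proof}

By definition,
\begin{equation}\label{eq:LA}
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{L^2\to L^2}\lesssim\eps^{-1}\|\cA_{\sigma_1}-\cA_{\sigma_2}\|\lesssim\eps^{-1}.
\end{equation}
Next, let $T_{\sigma_i}u_i=0$ with isotropic data $f_i$, $i=1,2$. Then
\begin{equation}\label{eq:ales}
\int_{\partial D}f_2\,(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})f_1=\big((T_{\sigma_2}-T_{\sigma_1})u_1,u_2\big).
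\end{equation}
Indeed, let $w$ be $u_1$ minus the solution with data $f_1$ in the medium $\sigma_2$. Then $T_{\sigma_2}w=(T_{\sigma_2}-T_{\sigma_1})u_1$ and $w|_{\Gamma_-}=0$. Pair this with $u_2$ and integrate by parts.

\subsection{Moment identities}

Let $Tu=F$ with $u$ real. Put $\rho=\av u$, $\mathbf j=\eps^{-1}\av{vQu}$ and $\Theta=\av{v\otimes v\,Qu}$. The first two moments of the equation are
\begin{equation}\label{eq:mom}
\Div\mathbf j+\sigma_a\rho=\av F,\qquad\tfrac1d\nabla\rho+\Div\Theta+(\sigma_s+\eps^2\sigma_a)\mathbf j=\eps\av{vF}.
\end{equation}
If $\chi(x)$ is smooth and $\chi u$ has compact support, we multiply the equation by $\chi^2u$ and use $\av{vu^2}=\av{v(u+\rho)Qu}$. This gives
\begin{equation}\label{eq:cacc}
\|\chi Qu\|\lesssim\eps\big(\|u\nabla\chi\|+\|\chi u\|+\|\chi F\|\big).
\end{equation}

\section{Diffusion approximation}\label{sec:diff}

\subsection{The effective operator}

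Let $X=\eps v\cdot\nabla+\eps^2\sigma_a$ and $Y=-Q\ell X$. For functions of $x$ alone define
\[
E_n=\sum_{i<n}Y^i,\qquad L_n=\eps^{-2}\,\Pi XE_n,\qquad P_n=d\,\ell^{-1/2}L_n\ell^{-1/2}.
\]
We have $\Pi\eps^2T=\Pi X$ and $Q\eps^2T=\sigma_s(Q-Y)$. Hence
\begin{equation}\label{eq:hilb}
\av{E_n\rho}=\rho,\qquad TE_n\rho=L_n\rho-\eps^{-2}\sigma_sY^n\rho .
\end{equation}
Conversely, if $Tu=0$ and $\rho=\av u$, then $u=\rho+Yu$ and $\Pi Xu=0$. Therefore
\begin{equation}\label{eq:hilb2}
u=E_n\rho+Y^nu,\qquad L_n\rho=-\eps^{-2}\Pi XY^nu
\end{equation}
in the sense of distributions.

The operator $L_n$ is real. It is symmetric, because each term $\Pi X(-Q\ell X)^i\Pi$ is. By parity in $v$ it contains only even powers $\eps^p$, and the coefficient of $\eps^p$ has order at most $p+2$. The formal series $L=L_\infty$ and $P=P_\infty$ agree with $L_n$ and $P_n$ up to powers $\eps^p$ with $p\ge n-1$. Writing $\partial=v\cdot\nabla$, we find $L=L^0+\eps^2L'+\dots$ with
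\[
L^0=-\tfrac1d\Div\ell\nabla+\sigma_a,\qquad L'=\Pi\,\partial\,\sigma_a\ell^2\,\partial-\Pi\,\partial\,\ell\,\partial\,\ell\,Q\,\partial\,\ell\,\partial .
\]
Correspondingly, $P=S+\eps^2P'+\dots$ with $S=-\Delta+V_\sigma$.

\begin{lem}\label{lem:Z}
Let $\phi,\tilde\phi$ be smooth, one of them with compact support. Put $\rho=\ell^{-1/2}\phi$ and $\Phi=\ell\nabla\rho$, and define $\tilde\rho,\tilde\Phi$ likewise. Then $\int\tilde\phi P'\phi=\int Z_\sigma(\phi,\tilde\phi)$, where
\begin{align*}
Z_\sigma={}&-\sigma_a\ell^2\nabla\rho\cdot\nabla\tilde\rho-\frac2{d+2}\Big[\nabla^2\ell(\Phi,\tilde\Phi)-\frac\ell2(\nabla\ell\cdot\nabla\rho)(\nabla\ell\cdot\nabla\tilde\rho)+\frac\ell2|\nabla\ell|^2\,\nabla\rho\cdot\nabla\tilde\rho\\
&\qquad+(\nabla\ell\cdot\Phi)\Div\tilde\Phi+(\nabla\ell\cdot\tilde\Phi)\Div\Phi+\frac{d-1}d\,\ell\Div\Phi\Div\tilde\Phi\Big].
\end{align*}
\end{lem}

\begin{proof}
Let $\Xi$ and $\Upsilon$ be the symmetric and antisymmetric parts of $\nabla\Phi$. Then $Q\partial\ell\partial\rho=\Xi^\circ(v,v)$. Since $\av{\Xi^\circ(v,v)\tilde\Xi^\circ(v,v)}=\frac2{d(d+2)}\Xi^\circ:\tilde\Xi^\circ$, we have
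\[
\int\tilde\phi P'\phi=-\int\sigma_a\ell^2\nabla\rho\cdot\nabla\tilde\rho-\frac2{d+2}\int\ell\,\Xi^\circ:\tilde\Xi^\circ .
\]
Now $\Xi^\circ:\tilde\Xi^\circ=\partial_i\Phi_j\,\partial_j\tilde\Phi_i+\Upsilon:\tilde\Upsilon-\frac1d\Div\Phi\Div\tilde\Phi$, and $2\Upsilon_{ij}=\partial_i\ell\,\partial_j\rho-\partial_j\ell\,\partial_i\rho$. Two integrations by parts in $\int\ell\,\partial_i\Phi_j\,\partial_j\tilde\Phi_i$ give the formula.
\end{proof}

\subsection{Interior regularity}

Solutions with rough boundary data are smooth in the interior, up to small errors.

\begin{lem}\label{lem:reg}
Fix a medium, an open set $U\Subset D$ and $n\ge4$. For every solution of $Tu=0$ in $D\times\Omega$ with $\|u\|\le1$ there is a function $\rho^\sharp$ such that, for every $j$, $\|\rho^\sharp\|_{C^j(\overline U)}\lesssim1$ and, with $z=u-E_n\rho^\sharp$,
\[
\|L_n\rho^\sharp\|_{C^j(\overline U)}+\|z\|_{L^2(U\times\Omega)}+\|Tz\|_{L^2(U\times\Omega)}\lesssim\eps^{n/2-2}.
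\]
\end{lem}

\begin{proof}
\emph{Step 1: Low frequencies.} Fix $U\Subset U'\Subset D$. Let $\mathcal P$ be a parametrix of the elliptic operator $L^0$, so that $\mathcal PL^0=I-\mathcal R$ with $\mathcal R$ smoothing. Choose its kernel supported so close to the diagonal that, on $U'$, the compositions below only involve values in $D$.

The operator $\mathcal Z=\mathcal P(L^0-L_n)$ is a finite sum of terms $\eps^p\mathcal Z_p$, $p\ge1$, with $\mathcal Z_p$ of order at most $p$. For $\rho=\av u$ we have $\rho=\mathcal R\rho+\mathcal Z\rho+\mathcal PL_n\rho$. Iterating gives
\[
\rho=\rho^\sharp+e,\qquad\rho^\sharp=\sum_{i<n}\mathcal Z^i\mathcal R\rho,\qquad e=\mathcal Z^n\rho+\sum_{i<n}\mathcal Z^i\mathcal PL_n\rho .
\]
Thus $\rho^\sharp$ is bounded in every $C^j_{\rm loc}(U')$. By \eqref{eq:hilb2}, $e$ is a finite sum $\sum_{p\ge n-1}\eps^pe_p$ with $e_p$ bounded in $H^{-p}_{\rm loc}(U')$.

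Consequently $z=E_ne+Y^nu$ and $L_n\rho^\sharp=L_n\rho-L_ne$ are sums of the same type, with $H^{-p-2}_{\rm loc}$ in place of $H^{-p}_{\rm loc}$. After multiplication by a cutoff, their parts with frequency $|\xi|\le\eps^{-1/2}$ are therefore $O(\eps^{(n-3)/2})$ in $L^2$. As $L_n\rho^\sharp$ is bounded in every $C^j$, interpolation gives the bound for $L_n\rho^\sharp$. The bound for $Tz$ follows from \eqref{eq:hilb}. Both hold on all compact subsets of $U'$.

\emph{Step 2: High frequencies.} Let $U_1\Subset U_2\Subset U'$, and let $N=\|z\|+\|Tz\|$, with norms taken over $U_2$. Let $\chi\in C_c^\infty(U_2)$ equal $1$ on $U_1$. By \eqref{eq:cacc}, $Qz=O(\eps N)$ near $\supp\chi$. By \eqref{eq:mom},
\[
\nabla(\chi\av z)=\Div O_{L^2}(\eps N)+O_{L^2}(N).
\]
So the part of $\chi\av z$ with $|\xi|\ge\eps^{-1/2}$ is $O(\eps^{1/2}N)$. Together with Step 1,
\[
\|z\|_{L^2(U_1\times\Omega)}\lesssim\eps^{1/2}\|z\|_{L^2(U_2\times\Omega)}+\eps^{n/2-2}.
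\]
We apply this on $n$ nested domains.
\end{proof}

\subsection{Complex geometrical optics solutions}

In the rest of this section all constants are uniform over $\sigma\in\cS\cup\{\sigma^*\}$, provided that $\gamma\ge\gamma_0(d)$. Fix a ball $B\Supset D$. We use two known estimates, valid for $\tau\ge\tau_0$. For a unit vector $e$ and $\phi\in C_c^\infty(B)$,
\begin{equation}\label{eq:carl}
\|e^{\tau e\cdot x}\phi\|\lesssim\tau\|(\tau^2-\Delta)^{-1}e^{\tau e\cdot x}S\phi\|.
\end{equation}
This is the Carleman estimate for the Laplacian with shifted Sobolev index \cite{ST09}; a bounded potential is absorbed for large $\tau$. Second, let $\zeta\in\mathbb C^d$ with $\zeta\cdot\zeta=0$ and $\operatorname{Re}\zeta=\tau e$. Then $e^{-\zeta\cdot x}Se^{\zeta\cdot x}$ has a right inverse on $H^j(B)$ of norm $O(1/\tau)$, if $V_\sigma$ is bounded in $C^j$ \cite{SU87,H96}.

\begin{lem}\label{lem:solv}
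Let $\tau_0\le\tau\le\eps^{-1/8}$, with $\eps$ small. For $F\in L^2(B\times\Omega)$ there is a solution of $Tw=F$ in $B\times\Omega$ with $\|e^{-\tau e\cdot x}w\|\lesssim\|e^{-\tau e\cdot x}F\|$.
\end{lem}

\begin{proof}
By symmetry of $T$ and the Hahn--Banach theorem, it suffices to show that $\|\chi u\|\lesssim\|\chi Tu\|$ for $\chi=e^{\tau e\cdot x}$ and real $u\in C_c^\infty(B\times\Omega)$. Let $N=\tau\|\chi u\|+\|\chi Tu\|$. By \eqref{eq:cacc},
\[
\|\chi Qu\|+\|\chi\Theta\|+\eps\|\chi\mathbf j\|\lesssim\eps N.
\]
Eliminating $\sigma_s\mathbf j$ from \eqref{eq:mom} gives
\[
L^0\rho=\av{Tu}+\Div(\ell\Div\Theta)+\Div\big(\eps^2\ell\sigma_a\mathbf j-\eps\ell\av{vTu}\big).
\]
Multiplication by $\ell^{-1/2}$ is bounded for the norm $\|(\tau^2-\Delta)^{-1}\cdot\|$, uniformly in $\tau$. So \eqref{eq:carl}, applied to $\sqrt\ell\rho$, yields $\|\chi\rho\|\lesssim\tau^{-1}\|\chi Tu\|+\tau\eps N$. Hence $\|\chi u\|\lesssim\|\chi Tu\|+\eps\tau^2\|\chi u\|$, and the last term is absorbed.
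\end{proof}

We write $O_\zeta(t)$ for $e^{\zeta\cdot x}$ times a function which is $O(t)$ in $L^2$.

\begin{prop}\label{prop:cgo}
For $\tau$ and $\zeta$ as above there are $\phi^0=e^{\zeta\cdot x}(1+r)$, $\phi=\phi^0+\eps^2e^{\zeta\cdot x}r'$ and a solution $u$ of $Tu=0$ in $B\times\Omega$ such that
\[
S\phi^0=0,\qquad\|r\|_{C^8}\lesssim\tau^{-1},\qquad\|r'\|_{C^8}\lesssim\tau^4 .
\]
With $\rho=\ell^{-1/2}\phi$, the functions $P_6\phi$, $TE_6\rho$ and $u-E_6\rho$ are $O_\zeta(\eps^4\tau^8)$.
\end{prop}

\begin{proof}
Use the right inverse, with $j$ large, to solve $S\phi^0=0$ and $S(e^{\zeta\cdot x}r')=-P'\phi^0$. The operator $P'$ has order four, and $P_6-S-\eps^2P'$ is $\eps^4$ times an operator of order six. Hence $P_6\phi=O_\zeta(\eps^4\tau^8)$. Now apply \eqref{eq:hilb} and Lemma~\ref{lem:solv}.
\end{proof}

\subsection{Reduction to isotropic boundary data}

The next result removes the angular dependence of the boundary data with an exponentially small interior error.

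\begin{prop}\label{prop:iso}
There are $c,C>0$ with the following property. If $Tu=0$ in $B\times\Omega$ and $\|u\|\le1$, then there is $f$ with $\|f\|_{H^{1/2}(\partial D)}\lesssim\eps^{-C}$ such that the solution $u_f$ of \eqref{eq:rte} with data $f$ satisfies
\[
\|u_f-u\|_{L^2(K\times\Omega)}\lesssim e^{-c/\eps}.
\]
\end{prop}

\begin{proof}
We may take $u$ real. Let $\cN_t=\{x\in\R^d:\dist(x,\partial D)<t\}$. Fix $\delta>0$ with $\cN_{6\delta}\subset B\setminus K$ and $\sigma=(1,0)$ on $\cN_{6\delta}$. We call a function \emph{small} if it is $O(e^{-c/\eps})$ in $L^2$ for some $c>0$.

\emph{Step 1: A superposition of elliptic problems.} Let
\[
\cT F(x,v)=(1+\eps v\cdot\nabla)^{-1}F=\int_0^\infty e^{-t}F(x-\eps tv,v)\,dt .
\]
Let $\nu$ be the law of $\mu=|v_1|\in[0,1]$, and let $R_\mu=(1-\eps^2\mu^2\Delta)^{-1}$. For $f$ on $\partial D$, let $N_f$ be the vector valued measure $fn_x\,dx|_{\partial D}$. Since $D$ is convex, $w=\cT(1_D\varrho-\eps v\cdot N_f)$ solves $\eps v\cdot\nabla w+w=\varrho$ in $D\times\Omega$ with $w|_{\Gamma_-}=f$. For scalar $\varrho$ on $\R^d$, the Fourier transform gives
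\begin{equation}\label{eq:yuk}
\av{\cT(\varrho-\eps v\cdot N_f)}=\int R_\mu(\varrho+\eps^2\mu^2\Div N_f)\,d\nu .
\end{equation}
Indeed, averaging $1/(1+i\eps v\cdot\xi)$ and $-\eps v/(1+i\eps v\cdot\xi)$ retains only their even parts in $v$.

Let $\chi\in C_c^\infty(\cN_{6\delta})$ equal $1$ on $\cN_{5\delta}$. Put $\rho^0=\chi\av u$ and $\psi^0_\mu=R_\mu\rho^0$. Since $\chi u=\cT(\rho^0+\eps u\,v\cdot\nabla\chi)$,
\begin{equation}\label{eq:small}
u-\cT\rho^0\quad\text{and}\quad\rho^0-\textstyle\int\psi^0\,d\nu\quad\text{are small on }\cN_{4\delta}.
\end{equation}

\emph{Step 2: The boundary layer.} Consider functions $\varphi_\mu(x)$ which are $H^1$ in $x$ on each side of $\partial D$. We write $\nabla\varphi$ for the piecewise gradient and $[\varphi]$ for the inner minus the outer trace. Let $\mathcal H$ be the Hilbert space with squared norm $\iint_{\R^d}(\varphi^2+\eps^2\mu^2|\nabla\varphi|^2)\,dx\,d\nu$. Let $\mathcal X$ be the closed subspace on which $[\varphi_\mu]$ is independent of $\mu$. Define
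\begin{align*}
\fa(\psi,\varphi)&=(\psi,\varphi)_{\mathcal H}-\int_D\Big(\int\psi\,d\nu\Big)\Big(\int\varphi\,d\nu\Big)dx,\\
\mathcal F(\varphi)&=\iint_{\R^d\setminus D}\big(\psi^0\varphi+\eps^2\mu^2\nabla\psi^0\cdot\nabla\varphi-\rho^0\varphi\big)\,dx\,d\nu .
\end{align*}
The form $\fa(\varphi,\varphi)$ controls $\|\varphi-\int\varphi\,d\nu\|^2$ in $D$, $\|\varphi\|^2$ outside $D$, and $\eps^2\|\mu\nabla\varphi\|^2$. Apply Poincar\'e's inequality in $D$ to $\int\mu^2\varphi\,d\nu$. It shows that $\fa$ is coercive modulo $\R1_D$, with a constant $\gtrsim\eps^2$. Also $\mathcal F(1_D)=0$ and $\fa(\cdot,1_D)=0$. By the Lax--Milgram lemma there is $\psi'$ with
\[
\psi:=1_D\psi^0+\psi'\in\mathcal X,\qquad\fa(\psi',\varphi)=\mathcal F(\varphi)\quad\text{for all }\varphi\in\mathcal X,
\]
and $\fa(\psi',\psi')\lesssim\eps^{-C}$. Testing with $1_D\varphi(x)$, $\varphi\in H^1(D)$, shows that $\int\mu^2\psi'\,d\nu$ is constant in $D$. After subtracting a multiple of $1_D$ we have
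\begin{equation}\label{eq:constr}
\int\mu^2\psi'\,d\nu=0\quad\text{in }D .
\end{equation}

If $\varphi$ satisfies \eqref{eq:constr}, then in $D$
\[
\Big(\int\varphi\,d\nu\Big)^2=\Big(\int(1-\mu^2)\varphi\,d\nu\Big)^2\le(1-\vartheta)\int\varphi^2\,d\nu,\qquad\vartheta:=1-\int(1-\mu^2)^2d\nu>0 .
\]
Thus $\fa(\varphi,\varphi)\ge\vartheta\|\varphi\|_{\mathcal H}^2$ for such $\varphi$, uniformly in $\eps$. In particular $\|\psi'\|_{\mathcal H}\lesssim\eps^{-C}$. By the trace theorem, $f:=[\psi]=d\int\mu^2[\psi_\mu]\,d\nu$ obeys the asserted bound.

Let $\eta=1_D\,(e^{c\dist(x,\partial D)/\eps}-1)$. Then $\eta^2\psi'\in\mathcal X$ and $\mathcal F(\eta^2\psi')=0$, and $\eta\psi'$ satisfies \eqref{eq:constr}. Hence
\[
\vartheta\|\eta\psi'\|^2\le\fa(\eta\psi',\eta\psi')=\eps^2\|\mu\psi'\nabla\eta\|^2\le2c^2\big(\|\eta\psi'\|^2+\|\psi'\|^2\big).
\]
Choosing $c$ small, we see that $\rho':=\int\psi'\,d\nu$ is small on $D\setminus\cN_\delta$.

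\emph{Step 3: Gluing.} Test the equation for $\psi'$ with functions without jump, and use the equation for $\psi^0$. As the distributional gradient of $\psi_\mu$ is $\nabla\psi_\mu-N_f$, we obtain
\[
\psi_\mu=R_\mu\big(1_D(\rho^0+\rho')+\eps^2\mu^2\Div N_f\big).
\]
Let $u^\flat=\cT(1_D(\rho^0+\rho')-\eps v\cdot N_f)$. Then $u^\flat|_{\Gamma_-}=f$. By \eqref{eq:yuk}, $\av{u^\flat}=\int\psi^0d\nu+\rho'$ in $D$. So, by \eqref{eq:small}, $Tu^\flat=\eps^{-2}(\rho^0+\rho'-\av{u^\flat})$ is small on $D\cap\cN_{4\delta}$. Moreover,
\[
u^\flat-\cT\rho^0=\cT\big(1_D\rho'-1_{\R^d\setminus D}\,\rho^0-\eps v\cdot N_f\big)
\]
is small on $D\setminus\cN_{2\delta}$, since each source is small or at distance at least $\delta$. Hence $u^\flat-u$ is small on $D\cap\cN_{4\delta}\setminus\cN_{2\delta}$.

Let $\beta\in C_c^\infty(\cN_{3\delta})$ equal $1$ on $\cN_{2\delta}$. The function $\beta u^\flat+(1-\beta)u$ has incoming data $f$ and equals $u$ on $K$, and its image under $T$ is small in $D$. Lemma~\ref{lem:wp} concludes the proof.
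\end{proof}

\section{Corrugations and proof of Theorem~\ref{thm:inst}}\label{sec:inst}

Fix integers $r\ge1$ and $N>j_0:=2r+4$. Put $m=r+4$ and $\eps=h^m$. We look for $\sigma^\eps=(\sigma_{s,2},\sigma_a^\eps)$ in the form
\begin{equation}\label{eq:ansatz}
\sigma_a^\eps=\sigma_{a,2}+\frac{\ell_2}d\Big(2h^r\sum_{k\in\cW}A_k(x)\cos\frac{k\cdot x}h+h^{2r+2}w(x)\Big).
\end{equation}
Here $\cW\subset\R^d\setminus\{0\}$ is finite and contains no pair $\pm k$. The real functions $A_k$ and $w$ are polynomials in $h$ with smooth coefficients.

\subsection{The choice of wave vectors}

For $k\ne0$, regard $F_k(\eta)=|k+\eta|^{-2}+|k-\eta|^{-2}$ as a power series in $\eta\in\R^d$. Let $\mathcal Q$ be the space of real even power series modulo constants, multiples of $|\eta|^2$ and terms of degree at least $N$. It has finite dimension.

\begin{lem}\label{lem:design}
There are $\cW$ and $c_k>0$ such that $(F_k)_{k\in\cW}$ spans $\mathcal Q$ and $\sum_{k\in\cW}c_k^2F_k=0$ in $\mathcal Q$.
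\end{lem}

\begin{proof}
In $\mathcal Q$ we have $F_k=2\sum_{0<2i<N}|k|^{-4i-2}(2k\cdot\eta)^{2i}$. The average of $(k\cdot\eta)^{2i}$ over a sphere $|k|=R$ is a multiple of $|\eta|^{2i}$. So the average of $F_k$ vanishes in $\mathcal Q$.

Let $\lambda$ be a linear functional on $\mathcal Q$ with $\lambda(F_k)\ge0$ for all $k$. Then $\lambda(F_k)=0$ for all $k$. By homogeneity in $k$, $\lambda$ annihilates each $(k\cdot\eta)^{2i}$. Such powers span the even polynomials, so $\lambda=0$. Hence the convex cone generated by the $F_k$ is all of $\mathcal Q$.

Choose a basis among the $F_k$, and write minus its sum as a positive combination of further $F_k$. Since $F_k=F_{-k}$, we can merge opposite vectors.
\end{proof}

\subsection{Elimination of the oscillating modes}

Consider formal series $R=\sum_{i\ge0}h^iR_i$ of differential operators with smooth coefficients. We say that $R$ has \emph{level} $j$ if each $R_i$ has order at most $i-j$, with $R_i=0$ for $i<j$. Its \emph{symbol} at level $j$ is the power series in $\eta$ obtained by summing the parts of order $i-j$ of the $R_i$ and replacing $-\mathrm i\nabla$ by $\eta$.

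Under composition, levels add and symbols multiply. The symbol vanishes exactly if $R$ has level $j+1$. If $R$ is real and symmetric, its symbol is real and even, because a real symmetric differential operator has even order.

Let $H_i=h^2P[\sigma_i]$ for $i=1,2$, and let $H=h^2P[\sigma^\eps]$. We let $H$ act on formal sums $\sum_ke^{\mathrm ik\cdot x/h}\phi_k(x)$, where $k$ ranges over the additive group generated by $\cW$. Its matrix entries $H_{kk'}$ are series as above. Modulo any power of $h$, each row and column has finitely many nonzero entries.

A term of $P$ with the factor $\eps^p$, $p\ge2$, contains at most $p+2$ derivatives. It therefore contributes to $H$ at level
\begin{equation}\label{eq:kin}
(m-1)p\ge2r+6>j_0 .
\end{equation}
In these terms, each factor $A_k$ adds $r$ to the level and each factor $w$ adds $2r+2$. The remaining part of $H$ is
\[
-h^2\Delta+h^2V_{\sigma_2}+2h^{r+2}\sum_{k\in\cW}A_k\cos(k\cdot x/h)+h^{j_0}w.
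\]
So $H_{kk}$ has symbol $|k+\eta|^2$ at level $0$, and it is invertible for $k\ne0$. The off-diagonal entries have level $r+2$. Hence the restriction $H_*$ of $H$ to the nonzero modes can be inverted by a Neumann series. Define
\begin{gather*}
\mathcal E\phi=\phi-\sum_{k,k'\ne0}e^{\mathrm ik\cdot x/h}(H_*^{-1})_{kk'}H_{k'0}\,\phi,\\
H^{\rm eff}=H_{00}-\sum_{k,k'\ne0}H_{0k}(H_*^{-1})_{kk'}H_{k'0}.
\end{gather*}
Then $H\mathcal E=H^{\rm eff}$. The operator $H$ commutes with complex conjugation and is symmetric for $\sum_k\int\phi_k\tilde\phi_{-k}$. So $\mathcal E$ is real, and $H^{\rm eff}$ is real and symmetric. Expanding,
\begin{equation}\label{eq:heff}
H^{\rm eff}=H_2+h^{j_0}\Big(w-\sum_{k\in\cW}A_k\,F_k(-\mathrm ih\nabla)\,A_k\Big)+\dots .
\end{equation}
The omitted terms have level $j_0+1$. Each contains a factor $w$ or, since its total frequency is zero, at least two factors $A_k$, possibly differentiated. If $A_k$ and $w$ are changed by multiples of $h^i$, the omitted terms change only at level $j_0+1+i$.

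\subsection{Cancellation of the kinetic corrections}

Choose $t\in C_c^\infty(O)$ with $t\ge0$ and $t>0$ on $\supp(\sigma_1-\sigma_2)$. Let $\chi=e^{-1/t}$. For $i=1,2$, let $\cI_i$ consist of the functions $\chi^it^{-n}g$ with $n\in\mathbb N$ and $g\in C^\infty(\R^d)$, extended by zero to $\{t=0\}$. These are ideals in $C^\infty(\R^d)$, closed under differentiation, and they contain $C_c^\infty(\{t>0\})$. Moreover, $\cI_1\cI_1\subset\cI_2$ and $\chi^{-1}\cI_2=\cI_1$.

\begin{prop}\label{prop:formal}
There are $A_k$ with coefficients in $\cI_1$, and $w$ and a real series $y$ of level $0$ with coefficients in $\cI_2$, such that $U=1+h^{j_0}y$ satisfies
\[
H^{\rm eff}=U^tH_1U\quad\text{modulo }h^N .
\]
\end{prop}

\begin{proof}
Let $R=H^{\rm eff}-U^tH_1U$. For any choice of $A_k,w,y$ in the stated classes, $R$ is real and symmetric, and its coefficients lie in $\cI_2$. This follows from the description of \eqref{eq:heff}, as the coefficients of $H_2-H_1$ are supported in $\{t>0\}$. We work modulo $h^N$, so only terms of degree less than $N$ in the symbols matter. We show by induction on $j$ that $R$ can be made to have level $j+1$, for $j_0\le j<N$.

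Since $V_{\sigma_1}=V_{\sigma_2}$, the difference $H_2-H_1$ has level $j_0+1$ by \eqref{eq:kin}. By Lemma~\ref{lem:design}, up to terms of degree at least $N$,
\[
\sum_kc_k^2F_k=c+|\eta|^2g(\eta)
\]
with a constant $c$ and an even polynomial $g$. Start with
\[
A_k=c_k\chi,\qquad w=c\chi^2,\qquad y=-\tfrac12\chi^2g(-\mathrm ih\nabla).
\]
The symbol of $R$ at level $j_0$ is then $\chi^2(c-\sum_kc_k^2F_k+|\eta|^2g)=0$.

Suppose now that $R$ has level $j>j_0$. Its symbol is even. By Lemma~\ref{lem:design} it can be written as
\[
p_0(x)+|\eta|^2p_1(x,\eta)+\sum_{k\in\cW}p_k(x)F_k(\eta),
\]
where $p_1$ is an even polynomial in $\eta$ and all coefficients lie in $\cI_2$. Add to $A_k$, $w$ and $y$ the terms
\[
h^{j-j_0}\frac{p_k}{2c_k\chi},\qquad-h^{j-j_0}p_0,\qquad\tfrac12h^{j-j_0}p_1(x,-\mathrm ih\nabla),
\]
respectively. They belong to the stated classes. By \eqref{eq:heff}, $R$ changes by a series of level $j$ with symbol $-\sum_kp_kF_k-p_0-|\eta|^2p_1$. So the new $R$ has level $j+1$.
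\end{proof}

\subsection{Proof of Theorem~\ref{thm:inst}}

Define $\sigma^\eps$ by \eqref{eq:ansatz} and Proposition~\ref{prop:formal}. Then $\|\sigma_a^\eps-\sigma_{a,2}\|_{C^{r-1}}\lesssim h$. Hence $\sigma_a^\eps\ge0$ for small $\eps$.

Let $u$ solve \eqref{eq:rte} in the medium $\sigma_1$ with data $G$, normalized so that $\|u\|=1$. Let $n=2N+8$. Take $\rho^\sharp$ and $z$ from Lemma~\ref{lem:reg}, on a neighbourhood of $\overline O$. Define there
\[
\tilde\rho=\ell_2^{-1/2}\,\mathcal EU^{-1}\big(\ell_1^{1/2}\rho^\sharp\big),
\]
where the series $\mathcal EU^{-1}$ is truncated at order $h^N$.

Modulo $h^N$ we have $H\mathcal EU^{-1}=U^tH_1$. By \eqref{eq:kin}, we may also replace $P$ by $P_n$ in $H$ and $H_1$. The remainder in this identity is $h^N$ times a finite sum of differential operators with bounded coefficients. Since $\rho^\sharp$ is bounded in every $C^j$, Lemma~\ref{lem:reg} gives
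\[
L_n[\sigma^\eps]\tilde\rho=O(h^{N-2}).
\]
All derivatives $(h\nabla)^\alpha$ of $\tilde\rho$ and $\sigma^\eps$ are bounded. So $Y^n\tilde\rho=O((\eps/h)^n)$, and \eqref{eq:hilb} yields $T_{\sigma^\eps}E_n[\sigma^\eps]\tilde\rho=O(h^{N-2})$.

Outside $\supp t$ we have $\sigma^\eps=\sigma_1$ and $\mathcal E=U=1$. Therefore
\[
\tilde u=u+\big(E_n[\sigma^\eps]\tilde\rho-E_n[\sigma_1]\rho^\sharp\big)
\]
extends by $u$ to all of $D\times\Omega$. It has the same traces as $u$, and $T_{\sigma^\eps}\tilde u=0$ outside $\supp t$. Near $\overline O$,
\[
T_{\sigma^\eps}\tilde u=T_{\sigma^\eps}E_n[\sigma^\eps]\tilde\rho+T_{\sigma_1}z+(T_{\sigma^\eps}-T_{\sigma_1})z=O(h^{N-2}+\eps^{n/2-4})
\]
in $L^2$. Two applications of Lemma~\ref{lem:wp} now give
\[
\|\cA_{\sigma_1}-\cA_{\sigma^\eps}\|\lesssim\eps^{-1/2}h^{N-2}.
\]

Given $j$, choose $r=j+1$ and then $N$ large. We obtain $\eps_j>0$ and a family with $\|\sigma_a^\eps-\sigma_{a,2}\|_{C^j}\le1/j$ and $\|\cA_{\sigma_1}-\cA_{\sigma^\eps}\|\le\eps^j$ for $\eps\le\eps_j$. We may assume that $\eps_j$ decreases to $0$. Using the $j$-th family for $\eps_{j+1}<\eps\le\eps_j$, and $\sigma_2$ for $\eps>\eps_1$, proves the theorem.\qed

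\section{The conformal invariant and proof of Theorem~\ref{thm:stab}}\label{sec:stab}

\subsection{Proof of Theorem~\ref{thm:inv}}

Write $\sigma_1=\sigma^*$ and $\sigma_2=\sigma$, and use the indices $1,2$ for the associated objects. Put
\[
q=V_{\sigma_2}-V_{\sigma_1},\qquad g=\nabla\ell_2\otimes\nabla\ell_2-\nabla\ell_1\otimes\nabla\ell_1,\qquad\tau=\eps^{-\kappa/2}\le\eps^{-1/8}.
\]
We use the convention $\hat q(\xi)=\int e^{\mathrm i\xi\cdot x}q\,dx$. Given $|\xi|\le\tau$ and orthonormal vectors $e,e'\perp\xi$, let
\[
\theta=e+\mathrm ie',\qquad\zeta_{1,2}=\tfrac{\mathrm i}2\xi\pm\Big(\tau e+\mathrm i\sqrt{\tau^2-|\xi|^2/4}\,e'\Big).
\]
Let $u_i,\rho_i,\phi_i,\phi_i^0$ be given by Proposition~\ref{prop:cgo} for $\sigma_i$ and $\zeta_i$. Set $I=((T_2-T_1)u_1,u_2)$.

\emph{Step 1: $I$ is small.} Interpolation between \eqref{eq:noise} and \eqref{eq:LA} gives
\[
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^{1/2}\to H^{-1/2}}\lesssim\eps^{-1}\exp\big(-\eps^{-\kappa}/(2s)\big).
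\]
We have $\|u_i\|\lesssim e^{C\tau}$, and $T_2-T_1$ is supported in $K$ with norm $O(\eps^{-2})$. So Proposition~\ref{prop:iso} and \eqref{eq:ales} give
\[
|I|\lesssim\eps^{-C}e^{C\tau}\big(e^{-\eps^{-\kappa}/(2s)}+e^{-c/\eps}\big)\lesssim\eps^3 .
\]

\emph{Step 2: Reduction to the effective operators.} The exponential weights cancel in all pairings below. Since $QE_6\rho_i=O_{\zeta_i}(\eps\tau)$, replacing $u_i$ by $E_6[\sigma_i]\rho_i$ changes $I$ by $O(\eps^3\tau^9)$. Let $\chi\in C_c^\infty(D)$ equal $1$ near $K$. We may then replace $\rho_2$ by $\chi\rho_2$. By symmetry of $T_2$, \eqref{eq:hilb} and the bound for $T_1E_6\rho_1$,
\[
I=\int\rho_1\,L_6[\sigma_2](\chi\rho_2)+O(\eps^3\tau^9).
\]
On $K$ the integrand is $O(\eps^4\tau^8)$ in $L^1$, and outside $K$ we have $\ell_1=\ell_2$. So, within the same error, $d\,I$ equals $\int\phi_1P_6[\sigma_2](\chi\phi_2)$. By symmetry of $P_6[\sigma_2]$ and the bound for $P_6[\sigma_1]\phi_1$, it also equals $\int\chi\phi_2(P_6[\sigma_2]-P_6[\sigma_1])\phi_1$. Lemma~\ref{lem:Z} now gives
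\[
d\,I=\int q\phi_1\phi_2+\eps^2\int_K(Z_{\sigma_2}-Z_{\sigma_1})(\phi_1^0,\phi_2^0)+O(\eps^3\tau^9).
\]

\emph{Step 3: The leading terms.} Uniformly in $x$ we have $\phi_1\phi_2=e^{\mathrm i\xi\cdot x}(1+O(1/\tau))$, and
\[
\nabla\phi^0_{1,2}=e^{\zeta_{1,2}\cdot x}\big(\pm\tau\theta+O(1+|\xi|)\big),\qquad\Delta\phi_i^0=e^{\zeta_i\cdot x}O(1).
\]
Note that $\Div\Phi=\sqrt\ell\Delta\phi-\phi\Delta\sqrt\ell$ and $\theta\cdot\theta=0$. So only the first two terms in the bracket in Lemma~\ref{lem:Z} are of order $\tau^2$. With $\partial_\theta=\theta\cdot\nabla$, we get for either medium
\[
Z_\sigma(\phi_1^0,\phi_2^0)=\frac{2\tau^2}{d+2}e^{\mathrm i\xi\cdot x}\Big(\ell\,\partial_\theta^2\ell-\tfrac12(\partial_\theta\ell)^2\Big)+O\big(\tau(1+|\xi|)\big).
\]
We write $\ell\,\partial_\theta^2\ell=\partial_\theta(\ell\,\partial_\theta\ell)-(\partial_\theta\ell)^2$. Since $\theta\cdot\xi=0$, the first term drops out of the integral of the difference. As $\eps^3\tau^9\le\eps^2\tau$, we arrive at
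\begin{equation}\label{eq:key}
\Big|\hat q(\xi)-\frac3{d+2}\,\eps^2\tau^2\,\hat g(\xi)(\theta,\theta)\Big|\lesssim\frac{\|q\|_{L^\infty}}\tau+\eps^2\tau(1+|\xi|).
\end{equation}

\emph{Step 4: Separation of the two terms.} By \eqref{eq:key}, $|\hat q(\xi)|\lesssim\|q\|_{L^\infty}/\tau+\eps^2\tau^2$ for $|\xi|\le\tau$. Also $|\hat q(\xi)|\lesssim(1+|\xi|)^{2-\gamma}$. Splitting the Fourier integral at $R=\tau^{1/(2d)}$ gives
\[
\|q\|_{L^\infty}\lesssim\tau^{-1/2}\|q\|_{L^\infty}+\eps^2\tau^{5/2}+R^{d+2-\gamma}.
\]
The last term is at most $\eps^2$, because $\gamma\ge d+2+8d/\kappa$. Hence $\|q\|_{L^\infty}\lesssim\eps^2\tau^{5/2}\le\eps$.

Replacing $(e,e')$ by $(-e',e)$ replaces $\theta$ by $\mathrm i\theta$ and reverses the sign of $\hat g(\xi)(\theta,\theta)$. Subtracting the two instances of \eqref{eq:key}, we obtain $|\hat g(\xi)(\theta,\theta)|\lesssim\tau^{-1/2}(1+|\xi|)$. The vectors $e,e'\perp\xi$ were arbitrary, so
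\[
|\TT_\xi\hat g(\xi)|\lesssim\tau^{-1/2}(1+|\xi|)\qquad(0<|\xi|\le\tau).
\]
We use this for $|\xi|$ below a small power of $\tau$, and $|\hat g(\xi)|\lesssim|\xi|^{1-\gamma}$ above it. For $\gamma\ge J+d+2$ this bounds $\|\cB g\|_{C^{J-4}}$ by a negative power of $\tau$.\qed

\subsection{Nondegenerate mean free paths}

We use two facts on semialgebraic sets \cite{BCR98}. First, closures and projections do not increase dimension, and if the fibres of a semialgebraic map have dimension at most $n$, the dimension of its domain exceeds that of its image by at most $n$. Second, the \L ojasiewicz inequality holds: if $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set and $f_2=0$ wherever $f_1=0$, then $|f_2|\le C|f_1|^\alpha$ for some $C,\alpha>0$.

Fix $J\ge5$. Let $\Sigma$ be the closure of the set of $J$-jets of functions $\ell^*$ at a point which have one of the following properties, where $H^*=\nabla^2\ell^*$.
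\begin{enumerate}
\item[(a)] There is a jet $\ell$ such that $\cB_\ell$ and $\cB_{\ell^*}$ have the same $(J-4)$-jet, and $(\nabla^2\ell)^\circ$ and $(H^*)^\circ$ are linearly independent.
\item[(b)] $(H^*)^\circ=0$.
\item[(c)] On some hyperplane, the form $H^*$ is a multiple of the identity and the form $\nabla^3\ell^*$ vanishes.
\end{enumerate}

\begin{lem}\label{lem:codim}
The set $\Sigma$ is well defined and semialgebraic. If $J=J(d)$ is large, its codimension exceeds $d$.
\end{lem}

\begin{proof}
Condition (b) has codimension $\binom{d+1}2-1>d$. Condition (c) has codimension at least $\binom d2-1+\binom{d+1}3-(d-1)>d$. It remains to treat (a).

Expand $\ell=\sum\ell^{(n)}$ in homogeneous polynomials at the point, and let $H$ be the Hessian there. The operator $\cB$ annihilates symmetrized gradients. Hence it maps the symmetric product of $\nabla\alpha$ and $\nabla\beta$ to $-\cB[\alpha\nabla^2\beta]$. So for $n\ge4$, the part of degree $n-4$ of $\cB_\ell$ is $-2\cB[\ell^{(n)}H]$ plus terms depending only on $\ell^{(3)},\dots,\ell^{(n-1)}$. In particular, (a) is a semialgebraic condition on $J$-jets.

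Let $H^\circ$ and $(H^*)^\circ$ be independent. We claim that $\TT_\xi H$ and $\TT_\xi H^*$ are independent for some real $\xi\ne0$. Suppose not. Every $\theta\in\mathbb C^d$ with $\theta\cdot\theta=0$ is orthogonal to some real $\xi\neq 0$, as $d\ge3$. So $H(\theta,\theta)/H^*(\theta,\theta)$ is real wherever it is defined. It is meromorphic on the connected complex manifold $\{\theta\ne0:\theta\cdot\theta=0\}$, hence equal to a constant $c$. This gives $H^\circ=c(H^*)^\circ$, a contradiction.

Thus the symbol of $(p,p^*)\mapsto\cB[pH-p^*H^*]$ has a nonzero $2\times2$ minor $\pi$, which is homogeneous of degree $8$. On the kernel of this map, $\pi(\nabla)p=\pi(\nabla)p^*=0$. The operator $\pi(\nabla)$ maps the homogeneous polynomials of degree $n$ onto those of degree $n-8$. So the kernel in degree $n$ has dimension at most $C(d)n^{d-2}$.

Consequently, once the jets of order $n-1$ of a pair $(\ell,\ell^*)$ as in (a) are given, its components of degree $n$ lie in an affine space of dimension at most $C(d)n^{d-2}$. The set of all such pairs therefore has dimension $O(J^{d-1})$, and so has its projection to $\ell^*$. The space of $J$-jets has dimension $\binom{J+d}d\ge J^d/d!$.
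\end{proof}

\begin{defi}
Fix such a $J$. We call $\ell^*$ \emph{nondegenerate} at $x$ if its $J$-jet at $x$ is not in $\Sigma$. We let $\mathcal G$ be the set of $\sigma_s^*$ for which $\ell^*=1/\sigma_s^*$ is nondegenerate at every point of $K$.
\end{defi}

The set $\mathcal G$ is open because $\Sigma$ is closed. To see that it is dense, add to $\ell^*$ a polynomial $p$ of degree at most $J$, cut off away from $K$. The polynomials $p$ which produce a degenerate point in $K$ form the image of $K\times\Sigma$ under a smooth map. By Lemma~\ref{lem:codim} this image has measure zero.

\subsection{Rigidity and proof of Theorem~\ref{thm:stab}}

\begin{prop}\label{prop:rigid}
Let $\sigma_s^*\in\mathcal G$ and $M'>0$. There are $C,\alpha>0$ such that, if $\|\ell\|_{C^J}\le M'$ and $\ell=\ell^*$ outside $K$, then
\[
\|\ell-\ell^*\|_{C^2}\le C\|\cB_\ell-\cB_{\ell^*}\|_{C^{J-4}}^\alpha .
\]
\end{prop}

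\begin{proof}
Let $\delta=\|\cB_\ell-\cB_{\ell^*}\|_{C^{J-4}}$, $H=\nabla^2\ell$ and $H^*=\nabla^2\ell^*$. The exponent $\alpha>0$ may decrease from line to line.

\emph{Step 1: The Hessians are almost proportional.} On a compact neighbourhood of $K$, the jets of $\ell^*$ stay in a compact semialgebraic set disjoint from $\Sigma$. By (b), we can write there
\[
H=cH^*+c'I+E,
\]
where $c,c'$ are functions and $E$ is trace free and orthogonal to $(H^*)^\circ$. By (a) and the \L ojasiewicz inequality, $|E|\lesssim\delta^\alpha$. By interpolation, the first two derivatives of $E$ obey such a bound on $K$. Since $\nabla H$ and $\nabla H^*$ are symmetric, the tensor
\[
\mathcal C_{ijk}=\partial_kc\,H^*_{ij}-\partial_jc\,H^*_{ik}+\partial_kc'\,\delta_{ij}-\partial_jc'\,\delta_{ik}
\]
equals $\partial_jE_{ik}-\partial_kE_{ij}$. So its $1$-jet is $O(\delta^\alpha)$ on $K$.

\emph{Step 2: The factors are almost constant.} The $1$-jet of $\mathcal C$ is a polynomial in the $2$-jets of $c,c'$ and the $3$-jet of $\ell^*$. We claim that if it vanishes at a point where (c) fails, then $\nabla c=\nabla c'=0$ there. Take the point to be $0$. If $\nabla c(0)=0$, then $\mathcal C(0)=0$ gives $\nabla c'(0)=0$.

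Otherwise let $n=\nabla c/|\nabla c|$ near $0$, and let $a,a'$ be smooth unit fields orthogonal to $n$. Evaluating $\mathcal C$ on $(a,a,a')$ with $a\perp a'$ gives $a'\cdot\nabla c'=O(|x|^2)$. Evaluating it on $(n,a,n)$ then gives $H^*(n,a)=O(|x|^2)$. Evaluating it on $(a,a',n)$ gives
\[
|\nabla c|\,H^*(a,a')=-(n\cdot\nabla c')\,a\cdot a'+O(|x|^2).
\]
Thus $H^*=\lambda I+\lambda'n\otimes n+O(|x|^2)$ with smooth functions $\lambda,\lambda'$. Differentiating at $0$, we find
\[
\nabla^3\ell^*(a,a',a'')=(a\cdot\nabla\lambda)(a'\cdot a'')\qquad\text{for }a,a',a''\perp n(0).
\]
The left side is symmetric and $d-1\ge2$, so both sides vanish. Then (c) holds, a contradiction. This proves the claim. The \L ojasiewicz inequality now gives $|\nabla c|+|\nabla c'|\lesssim\delta^\alpha$ on $K$.

\emph{Step 3: Conclusion.} On $\partial K$ we have $H=H^*$, so $c=1$ and $c'=0$. Every point of $K$ is joined to $\partial K$ by a segment in $K$. Hence $|c-1|+|c'|\lesssim\delta^\alpha$ on $K$, and $|H-H^*|\lesssim\delta^\alpha$ everywhere. As $\ell-\ell^*$ is supported in $K$, the proposition follows.
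\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $J$ from Lemma~\ref{lem:codim} and $\gamma_0>J$ as in Theorem~\ref{thm:inv}. That theorem and Proposition~\ref{prop:rigid} give
\[
\|\ell-\ell^*\|_{C^2}+\|V_\sigma-V_{\sigma^*}\|_{L^\infty}\lesssim\eps^b
\]
for some $b>0$. This bounds $\sigma_s-\sigma_s^*$. Solving \eqref{eq:V} for $\sigma_a$ bounds $\sigma_a-\sigma_a^*$.
\end{proof}

\subsection{Inhomogeneities in a constant background}

Finally, let $K=\overline U$ for a connected open set $U\Subset D$, and let $\sigma_s^*=1$ outside $U$. Then $\ell^*$ is degenerate on $\partial K$. However, the density argument above, applied on an exhaustion of $U$, shows that nondegeneracy at every point of $U$ holds for a residual set of such coefficients.

\begin{prop}\label{prop:refl}
Assume in this setting that $\ell^*$ is nondegenerate at every point of $U$, and let $\kappa,\gamma,M,s$ be as in Theorem~\ref{thm:stab}. If $\sigma^\eps\in\cS$ satisfy \eqref{eq:noise}, then $V_{\sigma^\eps}\to V_{\sigma^*}$ uniformly as $\eps\to0$, and every accumulation point of $1/\sigma_s^\eps$ in $C^J$ is $\ell^*$ or $2-\ell^*$.
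\end{prop}

\begin{proof}
The convergence of the potentials is part of Theorem~\ref{thm:inv}, which also shows that an accumulation point $\ell$ satisfies $\cB_\ell=\cB_{\ell^*}$. Steps 1 and 2 above, with $\delta=0$, give $\nabla^2\ell=c\nabla^2\ell^*+c'I$ on $U$ with constants $c,c'$. So $\ell-1-c(\ell^*-1)$ is a quadratic polynomial on $U$. Its $2$-jet vanishes on $\partial K$, so it is zero. Therefore $\cB_{\ell^*}=\cB_\ell=c^2\cB_{\ell^*}$.

The tensor $\cB_{\ell^*}$ cannot vanish identically on $U$. Otherwise (a) would hold, with a quadratic polynomial as the second jet. Hence $c=\pm1$.
\end{proof}

\end{document}
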